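\documentclass[english]{scrartcl}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\constrained}{\xrightarrow{\mathrm{c-ram}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\me}{\mathrm{e}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dom}{dom}

\title{Sharp constrained Ramsey and anti-Ramsey thresholds for large graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has the \emph{constrained Ramsey property for $(K_{1,k+1},H)$} if every edge-colouring that uses no colour more than $k$ times at a vertex contains a rainbow copy of $H$. The case $k=1$ is the \emph{anti-Ramsey property}. Thresholds for these properties in $G(n,p)$ have been studied for fixed $H$ and $k$. We allow both to grow with $n$.

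Our main result shows that, for all bounded-degree graphs $H$ with $\log^2n\le e(H)=o(n)$, the property holds as soon as $p\ge(1+\eps)k\,e(H)/n$ and $p\ge n^{-1/m_2(H)}\log^5n$. It follows that $k\,e(H)/n$ is a sharp threshold whenever it exceeds the second bound. For $k\ge2$ we also determine the threshold, up to a polylogarithmic factor, for every bounded-degree graph that contains a cycle and has $o(n)$ edges.
\end{abstract}

\section{Introduction}

An edge-colouring is \emph{locally $k$-bounded} if no vertex lies in more than $k$ edges of one colour, and a subgraph is \emph{rainbow} if its edges have distinct colours. We write $G\constrained(K_{1,k+1},H)$ if every locally $k$-bounded colouring of $G$ contains a rainbow copy of $H$. This is the \emph{constrained Ramsey property} for the pair $(K_{1,k+1},H)$. Locally $1$-bounded colourings are the proper ones, and for $k=1$ we speak of the \emph{anti-Ramsey property for $H$}.

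We study these properties in the random graph $G(n,p)$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$. A \emph{1-statement} asserts that the property holds w.h.p., and a \emph{0-statement} that it fails w.h.p. A function $f(n)$ is a \emph{sharp threshold} if, for every fixed $\eps>0$, the 0-statement holds for $p\le(1-\eps)f(n)$ and the 1-statement holds for $p\ge(1+\eps)f(n)$. We use the densities
\[
m(H)=\max_{\emptyset\ne J\subseteq H}\frac{e(J)}{v(J)},\qquad
m_2(H)=\max_{J\subseteq H,\ v(J)\ge3}\frac{e(J)-1}{v(J)-2},
\]
with $m_2(K_2)=1/2$. A graph is \emph{strictly $2$-balanced} if all its proper subgraphs have smaller $m_2$. Target graphs $H$ have no isolated vertices, and logarithms are natural.

The anti-Ramsey property of random graphs goes back to R\"odl and Tuza~\cite{rt}. For fixed $H$ and $k$, Kohayakawa, Konstadinidis and Mota~\cite{kkm} proved the 1-statement for $p\ge Cn^{-1/m_2(H)}$. Behague, Hancock, Hyde, Letzter and Morrison~\cite{bhhlm}, building on Nenadov, Person, \v{S}kori\'c and Steger~\cite{npss}, showed that this is the correct order when $k\ge2$ and $H$ contains a cycle. For $k=1$ they reduced the 0-statement to a colouring problem about finite graphs, which Kuperwasser~\cite{kup} solved when $m_2(H)\ge19$. The authors of~\cite{bhhlm} also ask when thresholds of this kind are sharp.

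For large $H$ the theory has developed in dense host graphs. Every properly coloured $K_n$ contains a rainbow cycle of length $(1-o(1))n$, by Alon, Pokrovskiy and Sudakov~\cite{aps}, and a rainbow copy of every tree with $(1-o(1))n$ vertices, by Montgomery, Pokrovskiy and Sudakov~\cite{mps}. Ehard, Glock and Joos~\cite{egj} proved an asymptotically optimal result for all bounded-degree graphs in dense quasirandom hosts. It is natural to seek a common extension of the two lines of work.

\begin{question}\label{ques:main}
Let $H=H_n$ have bounded maximum degree and let $k=k(n)\ge1$. What is the threshold for $G(n,p)\constrained(K_{1,k+1},H)$, and when is it sharp?
\end{question}

Besides the density obstruction at $n^{-1/m_2(H)}$, there is now a second one. By Vizing's theorem, $G(n,p)$ typically has a locally $k$-bounded colouring with about $np/k$ colours, so we need $p$ to be at least about $k\,e(H)/n$. Our main result says that it suffices to clear the first obstruction by a polylogarithmic factor and the second by a factor of $1+\eps$.

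\begin{theorem}\label{thm:main}
Fix $\Delta\ge2$ and $0<\eps\le1$. Let $k,h\in\mathbb N$ and $\lambda\ge1$ be functions of $n$ with $\log^2n\le h=o(n)$, and suppose that
\[
p\ge\max\Big\{(1+\eps)\frac{kh}{n},\ n^{-1/\lambda}\log^5n\Big\}.
\]
Then w.h.p.\ every locally $k$-bounded colouring of $G(n,p)$ contains a rainbow copy of every graph $H$ with $e(H)\le h$, $\Delta(H)\le\Delta$ and $m_2(H)\le\lambda$.
\end{theorem}

This gives sharp thresholds, with an explicit constant, for both properties.

\begin{corollary}\label{cor:sharp}
Let $k=k(n)\ge1$, let $H=H_n$ have bounded maximum degree and $\log^2n\le e(H)=o(n)$, and put $\lambda=\max\{1,m_2(H)\}$. If $k\,e(H)\ge n^{1-1/\lambda}\log^5n$, then $k\,e(H)/n$ is a sharp threshold for $G(n,p)\constrained(K_{1,k+1},H)$.
\end{corollary}

For example, the anti-Ramsey property has a sharp threshold at $h/n$ for the cycle $C_h$ whenever $\log^6n\le h=o(n)$. The same is true of every cubic graph with $h$ edges when $n^{3/5}\log^5n\le h=o(n)$.

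The next theorem covers all sizes of $H$, from fixed to sublinear.

\begin{theorem}\label{thm:all}
Let $k=k(n)\ge2$, and let $H=H_n$ have bounded maximum degree, contain a cycle and satisfy $e(H)=o(n)$. Put $p_H=\max\{k\,e(H)/n,\ n^{-1/m_2(H)}\}$. Then
\[
\lim_{n\to\infty}\Pr\big[G(n,p)\constrained(K_{1,k+1},H)\big]=
\begin{cases}
0&\text{if }p\le p_H/\log^2n,\\
1&\text{if }p\ge p_H\log^5n.
\end{cases}
\]
The same holds for $k=1$ if $m_2(H)<6/5$, or $m_2(H)\ge19$, or $H$ has a strictly $2$-balanced subgraph $J$ with $m_2(J)=m_2(H)$ and $e(J)>\log n$.
\end{theorem}

In the following application the two obstructions together determine the constant.

\begin{corollary}\label{cor:minor}
Let $d=np$ satisfy $\log\log n\ll\log d\ll\log n$. Then w.h.p.\ the largest $t$ for which every proper colouring of $G(n,p)$ has a rainbow subgraph with a $K_t$-minor is $(1+o(1))\sqrt{2d\log d/\log n}$.
\end{corollary}

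The proof of Theorem~\ref{thm:main} relies on a recent theorem of Campos and Cheng~\cite{cc}. Campos, Morris, Morris and Riordan~\cite{cmmr} combined that theorem with the local lemma to prove uncoloured universality down to the $2$-density threshold, and I borrow this scheme from them. A random Ramsey theorem for large bounded-degree graphs appears in~\cite{size}.

Two further steps are needed here. The first transfers an adversarial colouring from $G(n,p)$ to $K_n$, with any number of colours and with a loss of only $1+\eps$ in the local bound. It uses conditioning to remove correlations, an idea found in~\cite{ks,rtan}. The second is a rainbow embedding that may use almost all the colours while avoiding a prescribed family of subgraphs of unbounded size. Random colour classes and hypergraph matchings are used for rainbow embeddings in~\cite{aps,egj,mps}, and the local lemma in~\cite{bkp}.

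\subsection*{Organisation}
In Section~\ref{sec:reduction} we reduce Theorem~\ref{thm:main} to an embedding statement about $K_n$, which we prove in Section~\ref{sec:embedding}. Section~\ref{sec:zero} contains the 0-statements and the proofs of the remaining results. In Section~\ref{sec:conclusion} we list some examples and discuss what is left open.

\section{Reduction to an embedding statement}\label{sec:reduction}

Throughout, $N=\binom n2$ and $n$ is large. We will twice use McDiarmid's inequality. It states that a function of independent variables, which changes by at most $c_i$ when the $i$th variable changes, deviates from its mean by more than $t$ with probability at most $2\exp(-2t^2/\sum_ic_i^2)$.

\subsection{Transferring the colouring to the complete graph}

\begin{lemma}\label{lem:transfer}
Fix $0<\eps\le1/2$. Suppose that $p\ge(\log^5n)/n$ and $k/p\to\infty$, and put $s=\lceil pN/\log^{5/2}n\rceil$. Given a graph $H=H_n$, let $\cE$ be the event that $G(n,p)$ has at least $(1-\eps/10)pN$ edges and has a locally $k$-bounded colouring with no rainbow $H$. If $\Pr[\cE]\ge\me^{-s}$, then there are a colouring $\chi$ of $K_n$ and a set $E_0$ of $o(N)$ edges such that
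\begin{enumerate}[label=(\alph*)]
\item $\chi$ is locally $(1+\eps)k/p$-bounded on $K_n\setminus E_0$, and
\item with probability $\me^{-o(s)}$, a uniformly random set of $s$ edges of $K_n$ contains no rainbow $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each graph in $\cE$, fix a locally $k$-bounded colouring with colours in $[N]$ and no rainbow $H$. Let $G$ be $G(n,p)$ conditioned on $\cE$. List its coloured edges in a uniformly random order as $x_i=(e_i,\gamma_i)$. Put $b=\lceil\log^{1.1}n\rceil$ and $M=\lceil s\log^{2.2}n\rceil$. As $bs+M=o(pN)$, the first $bs+M$ terms always exist, and they form an exchangeable sequence. We write $\Ent$ for Shannon entropy and set $a_i=\Ent(x_{i+1}\mid x_1,\dots,x_i)$.

\begin{claim}\label{claim:entropy}
There is $j\le bs$ such that $Y=(x_1,\dots,x_j)$ and $Z=(x_{j+1},\dots,x_{j+s})$ satisfy
\[
\Ent(Z\mid Y)\ge s\big(a_j-o(1)\big)\qquad\text{and}\qquad\Ent(e_{j+1}\mid Y)\ge\log N-o(1).
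\]
\end{claim}

\begin{proof}[Proof of claim]
By exchangeability the $a_i$ are non-increasing, and they lie in $[0,2\log N]$. Hence some $j\in\{0,s,\dots,(b-1)s\}$ has $a_j-a_{j+s}\le(2\log N)/b=o(1)$. The chain rule gives $\Ent(Z\mid Y)\ge sa_{j+s}$, which proves the first bound.

Before conditioning on $\cE$, all sequences of $M$ distinct pairs are equally likely to begin the list. After conditioning, each therefore has probability at most $\me^s(N-M)^{-M}$. By subadditivity and exchangeability,
\[
M\Ent(e_{j+1}\mid Y)\ge\Ent(e_{j+1},\dots,e_{j+M})-\Ent(Y)\ge M\log(N-M)-s-2bs\log N.
\]
The right side is $M(\log N-o(1))$.
\end{proof}

Given $Y=y$, all entries of $Z$ have the same law $w_y(e,\gamma)$. Let $w_y(e)$ be its first marginal and $w_y(\gamma\mid e)$ the conditional law of the colour, chosen arbitrarily if $w_y(e)=0$. Define $Q_y(e,\gamma)=w_y(\gamma\mid e)/N$, and let $D_y$ be the relative entropy of the law of $Z$ given $Y=y$ with respect to $Q_y^{\otimes s}$. Expanding the definition gives
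\[
\E D_Y=\big(sa_j-\Ent(Z\mid Y)\big)+s\big(\log N-\Ent(e_{j+1}\mid Y)\big)=o(s).
\]
By Markov's inequality we can fix $y$ with $D_y=o(s)$ and $\Ent(e_{j+1}\mid Y=y)\ge\log N-o(1)$. From now on we omit the subscript $y$.

Colour each edge $e$ of $K_n$ independently according to $w(\cdot\mid e)$, and call the result $\chi$. Let $f(\chi)$ be the probability considered in~(b). By Jensen's inequality, $Q^{\otimes s}$ gives mass at least $\me^{-D}$ to the set of possible values of $Z$ given $Y=y$. Each such value consists of $s$ distinct pairs with no rainbow $H$. Conditioned on its pairs being distinct, a sample from $Q^{\otimes s}$ is a uniformly random sequence of distinct edges coloured by $\chi$. Hence
\begin{equation}\label{eq:free}
\E f(\chi)\ge\me^{-o(s)}.
\end{equation}

We turn to~(a). By Pinsker's inequality, $E_1=\{e:w(e)<(1-\eps/5)/N\}$ has size $o(N)$. Given $G$ and $Y$, the term $x_{j+1}$ is uniform among at least $(1-\eps/5)pN$ coloured edges. At most $k$ of these have a given colour $\gamma$ and contain a given vertex $u$, so
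\[
\sum_{e\ni u}w(e,\gamma)\le\frac{k}{(1-\eps/5)pN}.
\]
Let $X_{u,\gamma}$ count the edges outside $E_1$ that contain $u$ and receive colour $\gamma$ under $\chi$. This is a sum of independent indicators, with mean
\[
\mu_{u,\gamma}\le(1-\eps/5)^{-2}k/p\le(1+\eps/2)k/p.
\]
Put $T=\lfloor(1+\eps)k/p\rfloor$ and $\tau=\eps k/(3p)$, so that $T\ge\mu_{u,\gamma}+\tau$. Since $(x-\tau)^+\le x^2/(4\tau)$ for all real $x$, the total excess $X=\sum_{u,\gamma}(X_{u,\gamma}-T)^+$ satisfies
\[
\E X\le\frac1{4\tau}\sum_{u,\gamma}\mu_{u,\gamma}\le\frac{2N}{4\tau}=o(N).
\]
Recolouring one edge changes $X$ by at most $2$. By McDiarmid's inequality, $X>\E X+N/\log n$ has probability at most $2\exp(-N/(2\log^2n))\le\me^{-s}$. Together with~\eqref{eq:free}, this shows that some $\chi$ has both $X=o(N)$ and $f(\chi)\ge\me^{-o(s)}$. We obtain $E_0$ by adding at most $X$ edges to $E_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

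A \emph{cover} of a hypergraph $\cF$ is a family $\cC$ of non-empty sets such that every edge of $\cF$ contains a member of $\cC$. The \emph{$q$-weight} of a family $\cC$ is $w_q(\cC)=\sum_{C\in\cC}q^{|C|}$. We use the theorem of Campos and Cheng in the form given in~\cite[Theorem~2.1]{cmmr}.

\begin{theorem}[\cite{cc}]\label{thm:cc}
Let $0<q<\delta<1/2$ and $\sigma\ge2^{12}\delta^{-1}\log(1/\delta)(\log N)^2q$. Let $\cF$ be a hypergraph on $N$ vertices, every cover of which has $q$-weight at least $4\delta qN$. If each vertex is chosen independently with probability $\sigma$, then the chosen set contains no edge of $\cF$ with probability at most $\me^{-\delta\sigma N}$.
\end{theorem}

Our embedding statement says that the rainbow copies of $H$ have no light cover.

\begin{lemma}\label{lem:embed}
For all $\Delta\ge2$ and $0<\eps<1$ there are $K,\eta>0$ such that the following holds when $\log^2n\le d=o(n)$ and $n$ is large. Let $\chi$ be a locally $(n/d)$-bounded colouring of $K_n$, let $\lambda\ge1$, and put $q=Kn^{-1/\lambda}$. Let $H$ satisfy $\Delta(H)\le\Delta$, $m_2(H)\le\lambda$ and $e(H)\le(1-\eps)d$. If $\cC$ is a family of non-empty subsets of $E(K_n)$ with $w_q(\cC)\le\eta qn^2$, then some rainbow copy of $H$ contains no member of $\cC$.
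\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Increasing $k$ only strengthens the conclusion, so we may take $k$ maximal subject to $(1+\eps)kh\le np$. Then $d=np/((1+\eps/2)k)$ satisfies $h\le(1-\eps/4)d$ and $d\le4h=o(n)$. In particular $k/p\to\infty$.

Define $s$ and $\cE=\cE_H$ as in Lemma~\ref{lem:transfer}, with $\eps/2$ in place of $\eps$. It suffices to show that $\Pr[\cE_H]<\me^{-s}$ for every relevant $H$ once $n$ is large. Indeed, there are $\me^{O(h\log n)}=\me^{o(s)}$ such graphs up to isomorphism, and w.h.p.\ $G(n,p)$ has $(1+o(1))pN$ edges.

Suppose that this bound fails for some $H=H_n$ and infinitely many $n$. Take $\chi$ and $E_0$ from Lemma~\ref{lem:transfer}. Let $\cF$ be the hypergraph on $E(K_n)$ whose edges are the rainbow copies of $H$. Take $K$ and $\eta<1$ from Lemma~\ref{lem:embed} with $\eps/4$ in place of $\eps$, and put $q=Kn^{-1/\lambda}=o(1)$.

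We claim that every cover $\cC$ of $\cF$ has $w_q(\cC)\ge\eta qN$. If not, add the edges of $E_0$ to $\cC$ as singletons, which leaves its weight below $\eta qn^2$. Give each edge of $E_0$ its own new colour, which makes the colouring locally $(n/d)$-bounded. Lemma~\ref{lem:embed} now yields a rainbow copy of $H$ that avoids $E_0$ and contains no member of $\cC$. This copy belongs to $\cF$, a contradiction.

Put $\delta=\eta/4$ and $\sigma=s/(2N)$. Then $\sigma\ge\frac12n^{-1/\lambda}\log^{5/2}n$, so Theorem~\ref{thm:cc} applies. A $\sigma$-random set of edges therefore contains no rainbow $H$ with probability at most $\me^{-\delta s/2}$. However, this set has at most $s$ edges with probability at least $1/2$, so Lemma~\ref{lem:transfer}(b) bounds the same probability from below by $\me^{-o(s)}$. This is a contradiction.
\end{proof}

\section{Proof of the embedding statement}\label{sec:embedding}

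In this section we prove Lemma~\ref{lem:embed}. We first embed almost all of $H$ at random, ignoring $\cC$. We then remove the vertices whose images are too close to forming a member of $\cC$. Finally, we complete the embedding using the local lemma and a reserved set of colours. Note that $v(H)\le2d=o(n)$.

\subsection{Splitting the colours}

Put $r=\Delta^2+1$. Greedily partition $V(H)$ into $V_1,\dots,V_r$ so that any two vertices in the same part are at distance at least $3$. Let $h_j$ be the number of edges between $V_j$ and the earlier parts, and set
\[
\rho=\frac{\eps}{r+1},\qquad\rho_j=\frac{h_j}{d}+\rho\quad(j\in[r]),\qquad\rho_0=1-\sum_{j\in[r]}\rho_j\ge\rho.
\]

Call distinct $x,x'\in[n]$ \emph{twins} if $\chi(xz)=\chi(x'z)$ for more than $n/\sqrt d$ vertices $z$. For fixed $x$, at most $n^2/d$ pairs $(z,x')$ satisfy this equation, so $x$ has at most $n/\sqrt d$ twins. A set is \emph{clean} if it contains no pair of twins. If $X$ is clean and $|X|\le\Delta$, then all but $o(n)$ vertices are joined to $X$ in $|X|$ distinct colours.

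Given a set $\Gamma_j$ of colours, let $N_j(X)$ be the set of vertices joined to every vertex of $X$ in a colour from $\Gamma_j$. In particular, $N_j(\emptyset)=[n]$.

\begin{claim}\label{claim:typical}
The colours can be partitioned into $\Gamma_0,\dots,\Gamma_r$ so that $|N_j(X)|=(1+o(1))\rho_j^{|X|}n$ for every $j$ and every clean set $X$ with $|X|\le\Delta$.
\end{claim}

\begin{proof}
Put each colour into $\Gamma_j$ with probability $\rho_j$, independently. Then $\E|N_j(X)|=\rho_j^{|X|}n+o(n)$. The effect of one colour on $|N_j(X)|$ is at most the number of edges of that colour meeting $X$. Each of these numbers is at most $\Delta n/d$, and their sum is at most $\Delta n$. By McDiarmid's inequality, a deviation of more than $nd^{-1/5}$ has probability at most $2\exp(-2d^{3/5}/\Delta^2)$. As $d\ge\log^2n$, a union bound over $j$ and $X$ completes the proof.
\end{proof}

We fix such a partition. The class $\Gamma_0$ is the reserve.

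\subsection{Embedding almost all of $H$}

A \emph{good partial embedding} is an injection $\psi$ from a subset $\dom\psi$ of $V(H)$ to $[n]$ with two properties. The edges of $H[\dom\psi]$ receive distinct colours, none of them in $\Gamma_0$. Vertices at distance at most $2$ in $H$ are not mapped to twins.

\begin{lemma}\label{lem:partial}
For every $\beta>0$ there are $B=B(\beta,\Delta,\eps)$ and a random good partial embedding $\psi$ such that $\E|V(H)\setminus\dom\psi|\le\beta d$ and
\begin{equation}\label{eq:spread}
\Pr\big[T\subseteq\dom\psi\text{ and }\psi|_T=f\big]\le(B/n)^{|T|}\qquad\text{for all }T\subseteq V(H)\text{ and }f\colon T\to[n].
\end{equation}
\end{lemma}

We need the following theorem of Pippenger and Spencer~\cite{ps}, in the form due to Kahn~\cite{kahn}. A hypergraph is \emph{linear} if any two of its edges share at most one vertex.

\begin{theorem}\label{thm:ps}
For all $t$ and $\beta>0$, and all sufficiently large $\ell$, every linear hypergraph with edges of size at most $t$ and maximum degree at most $\ell$ can be partitioned into at most $(1+\beta)\ell$ matchings.
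\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:partial}]
Let $\ell\ge32\Delta/(\rho^2\beta)$ be a constant for which Theorem~\ref{thm:ps} holds with parameters $\Delta+2$ and $\beta/8$. Implicit constants may depend on $\Delta$, $\eps$ and $\ell$.

We work in rounds $j=1,\dots,r$. In round $j$, for each $v\in V_j$, let $X_v$ be the set of images of the neighbours of $v$ embedded so far. This set is clean, and $\sum_{v\in V_j}|X_v|\le h_j$. Each $v\in V_j$ makes $\ell$ \emph{proposals}, chosen independently and uniformly from $N_j(X_v)$. The \emph{colours} of a proposal $z$ of $v$ are the $\chi(xz)$ with $x\in X_v$. We discard this proposal in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item The vertex $z$ is already used, or is proposed twice in this round, or is a twin of the image of a vertex within distance $2$ of $v$; or the colours of the proposal are not distinct.
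\item The proposal shares a colour with another proposal of $v$, or shares two colours with a proposal of another vertex.
\item One of its colours belongs to more than $\ell$ proposals.
\end{enumerate}
View each remaining proposal as the set consisting of $v$, $z$ and its colours. These sets form a linear hypergraph of maximum degree at most $\ell$. We take a largest matching in it and extend $\psi$ accordingly. Different rounds use different colour classes, so $\psi$ stays good.

Given the earlier rounds, the events that $v\in V_j$ proposes $f(v)$ are independent for different $v$. Each has probability at most $2\ell\rho^{-\Delta}/n$. Hence~\eqref{eq:spread} holds with $B=2\ell\rho^{-\Delta}$. It remains to show that few proposals are discarded.

A given proposal satisfies~(i) with probability $o(1)$. Given the earlier rounds, it has any specified colour with probability $O(1/d)$, so the first part of~(ii) also has probability $o(1)$. For the second part, consider proposals $z$ of $v$ and $z'$ of $v'\ne v$. If they share two colours, then
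\[
\chi(x_1z)=\chi(x_1'z')\qquad\text{and}\qquad\chi(x_2z)=\chi(x_2'z'),
\]
where $x_1,x_2$ are the images of two neighbours of $v$, and $x_1',x_2'$ are the images of two neighbours of $v'$. These four neighbours are distinct and can be chosen in $O(1)$ ways. At most $n^4(n/d)^2$ sextuples $(x_1,x_2,z,z',x_1',x_2')$ solve the two equations, and by~\eqref{eq:spread} each occurs with probability $O(n^{-6})$. Summing over the $O(d)$ other proposals, we see that~(ii) has probability $O(1/d)$.

To handle~(iii), define the \emph{load} of a colour $\gamma\in\Gamma_j$ by
\[
L(\gamma)=\sum_{v\in V_j}\sum_{x\in X_v}\frac{|\{z\in N_j(X_v):\chi(xz)=\gamma\}|}{|N_j(X_v)|}=O(1).
\]
Given the earlier rounds, the expected number of proposals with colour $\gamma$ is at most $\ell L(\gamma)$. Call $\gamma$ \emph{heavy} if $L(\gamma)>1-\rho/2$.

\begin{claim}\label{claim:heavy}
The expected number of heavy colours is $o(d)$.
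\end{claim}

\begin{proof}[Proof of claim]
Let $g(y,z)=1/\rho_j$ if $y\ne z$ and $\chi(yz)\in\Gamma_j$, and let $g(y,z)=0$ otherwise. For a vertex $x$ and a tuple $\mathbf y=(y_1,\dots,y_t)$ with $0\le t<\Delta$, define a vector indexed by the colours by
\[
b_{x,\mathbf y}(\gamma)=\frac1n\sum_{z:\,\chi(xz)=\gamma}\Big(\prod_{i\in[t]}g(y_i,z)-1\Big).
\]
Note that $\|b_{x,\mathbf y}\|_\infty=O(1/d)$ and $\|b_{x,\mathbf y}\|_1=O(1)$. Put $b=\sum_{v\in V_j}\sum_{x\in X_v}b_{x,X_v\setminus\{x\}}$. For $\gamma\in\Gamma_j$, each numerator in the definition of $L(\gamma)$ is at most $\rho_j^{|X_v|-1}n\big(1/d+b_{x,X_v\setminus\{x\}}(\gamma)\big)$. Claim~\ref{claim:typical} therefore gives
\[
L(\gamma)\le\frac{1+o(1)}{\rho_j}\Big(\frac{h_j}d+b(\gamma)\Big)=(1+o(1))\Big(1-\frac{\rho-b(\gamma)}{\rho_j}\Big).
\]
So every heavy colour has $b(\gamma)\ge\rho/4$, and it suffices to prove that $\E\|b\|_2^2=o(d)$.

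Put $c(z)=\frac1n\sum_yg(y,z)$ and $c(z,z')=\frac1n\sum_yg(y,z)g(y,z')$. Both are bounded. By Claim~\ref{claim:typical}, $c(z)=1+o(1)$ for all $z$, and $c(z,z')=1+o(1)$ for all but $o(n^2)$ pairs. Fix $x$ and a vector $\varphi$ with $\|\varphi\|_\infty=O(1/d)$, and let $y_1,\dots,y_t$ be independent and uniform in $[n]$. Expanding the square gives
\begin{equation}\label{eq:mixing}
\E\langle b_{x,\mathbf y},\varphi\rangle^2\le\frac{O(1)}{d^2n^2}\sum_{z,z'}\big|c(z,z')^t-c(z)^t-c(z')^t+1\big|=o(d^{-2}).
\end{equation}

Now expand $\|b\|_2^2$ as a sum of inner products. The terms in which both vectors come from the same $v$ contribute $O(1)$ in total. Distinct $v,v'\in V_j$ have disjoint neighbourhoods, and there are $O(1)$ possibilities for which of their neighbours are embedded. By~\eqref{eq:spread}, the expected absolute value of a term belonging to $v$ and $v'$ is at most a constant times its value for independent uniform images. By~\eqref{eq:mixing} and the Cauchy--Schwarz inequality, this is $o(1/d)$. There are $O(d^2)$ terms, so the claim follows.
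\end{proof}

As loads are bounded, the expected number of proposals with a heavy colour is $o(d)$. Now condition on the earlier rounds and on one proposal, and let $\gamma$ be one of its colours that is not heavy. The number of other proposals with colour $\gamma$ is a sum of independent indicators with mean at most $(1-\rho/2)\ell$. By Chebyshev's inequality, it reaches $\ell$ with probability at most $4/(\rho^2\ell)\le\beta/(8\Delta)$.

Altogether, the expected number of discarded proposals is at most $\beta\ell|V_j|/8+o(d)$. By Theorem~\ref{thm:ps}, the expected number of vertices of $V_j$ missed by the matching is at most $\beta|V_j|/4+o(d)$. Summing over $j$ and using $v(H)\le2d$ completes the proof.
\end{proof}

\subsection{Completing the embedding}

We use the following form of the local lemma.

\begin{lemma}\label{lem:lll}
Consider finitely many events $E$, each determined by a non-empty set $I(E)$ of variables from an independent family. Suppose that $\sum_{E:\,\xi\in I(E)}2^{|I(E)|}\Pr[E]\le1/2$ for every variable $\xi$. Then with positive probability none of the events occurs.
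\end{lemma}

\begin{proof}
Put $x_E=2^{|I(E)|}\Pr[E]$. For each $\xi$, the product of $1-x_{E'}$ over the events $E'$ with $\xi\in I(E')$ is at least $1/2$. Hence $\Pr[E]\le x_E\prod(1-x_{E'})$, where the product is over the events sharing a variable with $E$. The general local lemma~\cite[Lemma~5.1.1]{as} now applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Set
\[
R=(\Delta+1)^{2r},\quad B_0=2\rho^{-\Delta},\quad\theta=\frac1{12R},\quad\beta=\frac{\theta}{2\Delta^22^{4R}B_0},\quad A=2\Delta\,2^RB_0.
\]
Take $B$ and $\psi$ from Lemma~\ref{lem:partial}, and put $K=(2\Delta A(1+B))^2$ and $\eta=\beta\theta/(2K)$. We regard each $C\in\cC$ as a subgraph of $K_n$ without isolated vertices. We may assume that each $C$ is isomorphic to a subgraph of $H$.

\emph{Step 1: Choosing the vertices to keep.}
A \emph{configuration} is a triple $(C,\pi,S)$, where $C\in\cC$, the map $\pi$ embeds $C$ in $H$, and $S\subseteq V(C)$. A \emph{reduced configuration} is a quadruple $(C,C_1,\pi,S)$, where $C_1$ is a component of $C\in\cC$, the map $\pi$ embeds $C-V(C_1)$ in $H$, and $S\subseteq V(C)\setminus V(C_1)$. An object of either kind has \emph{weight} $A^{v(C)}n^{|S|-v(C)}$. It is \emph{active} if $\pi(S)\subseteq\dom\psi$ and $\psi(\pi(x))=x$ for all $x\in S$.

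For $u\in V(H)$, let $\Phi_u$ be the total weight of the active configurations with $u\in\pi(V(C))$. Let $\Phi_*$ be the total weight of the active reduced configurations.

\begin{claim}\label{claim:weight}
Each of $\E\Phi_u$ and $\E\Phi_*$ is at most $\beta\theta/2$.
\end{claim}

\begin{proof}[Proof of claim]
Let $C$ have $v$ vertices, $e$ edges and $c$ components. At most $v\Delta^vn^{c-1}\le(2\Delta)^vn^{c-1}$ embeddings of $C$ have $u$ in their image, and the same bound holds for the number of pairs $(C_1,\pi)$. By~\eqref{eq:spread}, the expected active weight summed over $S$ is at most $(A(1+B)/n)^v$. Since $v\le2e$, the contribution of $C$ to either expectation is at most $K^en^{c-1-v}$.

Put $q_0=n^{-1/\lambda}$, so that $nq_0\ge1$. As $m_2(H)\le\lambda$, every component $C_i$ of $C$ has $n^{v(C_i)}q_0^{e(C_i)}\ge n^2q_0$. Therefore
\[
K^en^{c-1-v}\le\frac{(Kq_0)^en^{c-1}}{(n^2q_0)^c}\le\frac{q^e}{n^2q_0}.
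\]
Summing over $C$ gives at most $w_q(\cC)/(n^2q_0)\le K\eta=\beta\theta/2$.
\end{proof}

Let $U=\{u\in\dom\psi:\Phi_u\le\theta\}$ and $W=V(H)\setminus U$. By Claim~\ref{claim:weight} and Markov's inequality, $\E|W|\le2\beta d$. Applying Markov's inequality again, we can fix $\psi$ with $|W|\le4\beta d$ and $\Phi_*\le\theta$.

\emph{Step 2: A random completion.}
We extend $\psi|_U$ to a map $\phi\colon V(H)\to[n]$ by going through $W$ in the order of the parts $V_1,\dots,V_r$. When we reach $v$, let $X$ be the set of images of its neighbours embedded so far. We choose $\phi(v)$ uniformly among the vertices $z\in N_0(X)\setminus\psi(U)$ that are joined to $X$ in distinct colours and are neither equal to, nor a twin of, the image of an embedded vertex within distance $2$ of $v$.

This rule keeps the sets $X$ clean, so by Claim~\ref{claim:typical} there are always at least $n/B_0$ choices. We make the choice for $v$ using its own independent random variable $\xi_v$. Then $\phi(v)$ is determined by the variables $\xi_u$ with $u$ within distance $2r$ of $v$, and there are at most $R$ of them.

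We define three types of bad event $E$. Each concerns the images of a set $T(E)\subseteq W$.
\begin{enumerate}[label=(\alph*)]
\item Two given vertices of $W$ have the same image.
\item Two given edges of $H$, both meeting $W$, receive the same colour. Here $T(E)$ consists of their ends in $W$.
\item For a given $C\in\cC$ and a given embedding $\pi$ of $C$ in $H$, we have $\phi(\pi(x))=x$ for all $x\in V(C)$. Here $T(E)=\pi(V(C))\cap W$.
\end{enumerate}
Edges meeting $W$ receive colours in $\Gamma_0$ and the other edges do not. So if no bad event occurs, then $\phi$ gives a rainbow copy of $H$ that contains no member of $\cC$.

For an event of type~(c), put $S=\pi^{-1}(U)$. The event is impossible unless $(C,\pi,S)$ is active, and we ignore it in that case. If $(C,\pi,S)$ is active then $S\ne V(C)$, since otherwise its weight $A^{v(C)}>\theta$ would be counted in $\Phi_u$ for some $u\in U$. Thus $T(E)\ne\emptyset$ for every event we consider.

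\emph{Step 3: Avoiding the bad events.}
An event $E$ is determined by at most $R|T(E)|$ variables, and each variable affects at most $R$ images. By Lemma~\ref{lem:lll}, it suffices to show that every $u\in W$ satisfies
\begin{equation}\label{eq:local}
\sum_{E:\,u\in T(E)}2^{R|T(E)|}\Pr[E]\le\frac1{2R}=6\theta.
\end{equation}

Events of type~(a) contribute at most $2^{2R}|W|B_0/n=o(1)$. For type~(b), note that two edges completed by embedding the same vertex receive distinct colours. Otherwise, the later edge repeats the colour of the earlier one with probability at most $B_0/d$. These events therefore contribute at most $\Delta^2|W|2^{4R}B_0/d\le2\theta$.

An event of type~(c) has probability at most $(B_0/n)^{v(C)-|S|}$. Its contribution is thus at most $(2\Delta)^{-v(C)}$ times the weight of the active configuration $(C,\pi,S)$. Let $C_1$ be the component of $C$ containing $\pi^{-1}(u)$. We distinguish two cases.

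\emph{Case 1: $C_1$ meets $S$.} Then the configuration is counted in $\Phi_{u'}$ for some $u'\in U$ at distance $i$ from $u$, where $1\le i<v(C)$. At most $\Delta^i$ vertices are at distance $i$ from $u$. These events contribute at most $\sum_{i\ge1}\Delta^i(2\Delta)^{-i}\theta=\theta$.

\emph{Case 2: $C_1$ does not meet $S$.} Restricting $\pi$ to $C-V(C_1)$ gives an active reduced configuration of the same weight. Since $u\in\pi(V(C_1))$, each reduced configuration arises from at most $v(C)\Delta^{v(C)}\le(2\Delta)^{v(C)}$ maps $\pi$. These events contribute at most $\Phi_*\le\theta$.

The sum in~\eqref{eq:local} is therefore at most $4\theta+o(1)$, which completes the proof.
\end{proof}

\section{The 0-statements}\label{sec:zero}

\subsection{The two obstructions}

\begin{lemma}\label{lem:vizing}
If $\Delta(G)+1\le k(e(H)-1)$, then $G$ has a locally $k$-bounded colouring with no rainbow $H$.
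\end{lemma}

\begin{proof}
By Vizing's theorem, $G$ is a union of $\Delta(G)+1$ matchings. Merging them in groups of at most $k$ gives a locally $k$-bounded colouring with fewer than $e(H)$ colours.
\end{proof}

For the density obstruction we need a version of the 0-statement of~\cite{bhhlm} that is uniform in $H$. The required colouring statements are known. Let $J$ be strictly $2$-balanced with $m_2(J)>1$, and let $F$ be a graph with $m(F)<m_2(J)$.
\begin{enumerate}[label=(F\arabic*)]
\item If $J\ne K_3$, then $F$ has a locally $2$-bounded colouring with no rainbow $J$. See~\cite[Lemma~26]{npss}, and~\cite[Lemma~3.3]{bhhlm} for $J=C_4$.
\item If $J=K_3$, the same holds provided that $F$ is a union of triangles, any two of which are linked by a sequence of triangles in which consecutive ones share an edge~\cite[Lemma~3.9]{bhhlm}.
\item If $m_2(J)<6/5$ or $m_2(J)\ge19$, then $F$ has a proper colouring with no rainbow $J$. See~\cite[Lemma~2.10]{bhhlm}, noting that $\delta(J)\ge2$, and the proof of~\cite[Theorem~1.3]{kup}.
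\end{enumerate}

\begin{lemma}\label{lem:density}
Let $J=J_n$ be strictly $2$-balanced with $\lambda=m_2(J)>1$, and let $p\le n^{-1/\lambda}/\log^2n$. Then w.h.p.\ $G(n,p)$ has a locally $2$-bounded colouring with no rainbow $J$. The colouring can be taken to be proper if $\lambda<6/5$, or $\lambda\ge19$, or $e(J)>\log n$.
\end{lemma}

\begin{proof}
Put $q=n^{-1/\lambda}$. If $e(J)>\log n$, then the expected number of copies of $J$ is at most $n^2q(p/q)^{e(J)}=o(1)$, and any colouring will do. So assume that $e(J)\le\log n$.

Join two copies of $J$ in $G(n,p)$ if they share an edge, and call the union of the copies in a connected component a \emph{cluster}. Distinct clusters are edge-disjoint. Build a cluster by adding one copy at a time, each sharing an edge with the union so far. If a new copy meets this union in the graph $I$, then $e(I)-1\le\lambda(v(I)-2)$, and so $e(J)-e(I)\ge\lambda(v(J)-v(I))$. By induction, every intermediate graph with $v$ vertices and $e$ edges satisfies $e-1\ge\lambda(v-2)$, and hence $n^vq^e\le n^2$. It also has $v\le e$, since $\delta(J)\ge2$.

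For $v\le e\le2\log n$, the expected number of subgraphs of $G(n,p)$ with $v$ vertices and $e$ edges is at most
\begin{equation}\label{eq:count}
n^v\binom{\binom v2}{e}p^e\le n^v(2ep)^e\le n^vq^e\Big(\frac4{\log n}\Big)^e.
\end{equation}
A cluster with more than $\log n$ edges has an intermediate graph with $\log n<e\le2\log n$. Summing~\eqref{eq:count} over these $v$ and $e$ shows that w.h.p.\ there is no such cluster. Next, sum~\eqref{eq:count} over $\lambda v\le e\le\log n$, where $n^vq^e\le1$. The result is $o(1)$, so w.h.p.\ every cluster $F$ has $m(F)<\lambda$.

Colour the clusters using (F1), (F2) or (F3), with disjoint sets of colours, and give every other edge its own colour.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:all} and Corollaries~\ref{cor:sharp} and~\ref{cor:minor}}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The 1-statement follows from Theorem~\ref{thm:main}. If $p\le(1-\eps)k\,e(H)/n$, then by Chernoff's bound w.h.p.\ $\Delta(G(n,p))\le(1-\eps/2)k\,e(H)$. The 0-statement then follows from Lemma~\ref{lem:vizing}.
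\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For the 1-statement, apply Theorem~\ref{thm:main} with $\eps=1$, $\lambda=m_2(H)$ and $h=\max\{e(H),\lceil\log^2n\rceil\}$.

For the 0-statement, suppose first that $p_H=n^{-1/m_2(H)}$. Then Lemma~\ref{lem:density} applies to a strictly $2$-balanced subgraph $J$ of $H$ with $m_2(J)=m_2(H)$. Otherwise $np\le M/\log^2n$, where $M=k\,e(H)$. If $M\le\log n$, then $np=o(1)$, so w.h.p.\ $G(n,p)$ is a forest and contains no copy of $H$. If $M>\log n$, then a given vertex has degree at least $M/3$ with probability at most $(3\me/\log^2n)^{M/3}=o(1/n)$. Since $e(H)\ge3$, we have $M/3+1\le k(e(H)-1)$, and Lemma~\ref{lem:vizing} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
Put $\ell=\log n/\log d$, which tends to infinity, and fix a small $\eps>0$.

For the lower bound, let $t=\lfloor(1-2\eps)\sqrt{2d/\ell}\rfloor$ and $L=\lceil(1+\eps)\ell\rceil$. Take $t$ disjoint paths, each on $t-1$ vertices. Join every two of them by a new \emph{link}, which is a path of length $L$, so that each of the $t(t-1)$ vertices is an end of exactly one link. The resulting graph $H$ has a $K_t$-minor, has maximum degree $3$, and has at most $\binom t2(L+2)\le d/(1+\eps)$ edges.

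Suppose that $J\subseteq H$ contains exactly $c$ whole links. Then $e(J)\ge cL$. Deleting one edge from each of these links leaves a forest, so $e(J)-c\le v(J)-1$. It follows that $m_2(H)\le\lambda:=(L-1)/(L-2)$. Since
\[
n^{1-1/\lambda}=n^{1/(L-1)}\le d^{1/(1+\eps)+o(1)}\le d/\log^5n,
\]
Theorem~\ref{thm:main} gives a rainbow copy of $H$ in every proper colouring.

For the upper bound, w.h.p.\ $G(n,p)$ has a proper colouring with $(1+o(1))d$ colours. A minimal rainbow subgraph with a $K_t$-minor is then connected, with $v\le(1+o(1))d$ vertices and $v+c$ edges, where $c=\binom t2-t$. Choosing a spanning tree and $c+1$ further edges, we see that the expected number of subgraphs of this shape is at most
\[
\sum_v\binom nvv^{v-2}v^{2(c+1)}p^{v+c}\le\sum_v(\me d)^v(v^2p)^c\le d^{(1+o(1))d}\,n^{-(1-o(1))c}.
\]
This is $o(1)$ for $t=\lceil(1+\eps)\sqrt{2d/\ell}\rceil$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

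Table~\ref{tab:sharp} lists some families to which Corollary~\ref{cor:sharp} applies for every $k\ge1$. The bound on $m_2$ in the last row follows from $e(J)\le\min\{\binom{v(J)}2,\Delta v(J)/2\}$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}\toprule
$H$, of bounded degree, $h=e(H)=o(n)$ & $m_2(H)$ & Sharp threshold at $kh/n$ when\\\midrule
Forest & $\le1$ & $h\ge\log^5n$\\
Cycle & $(h-1)/(h-2)$ & $h\ge\log^6n$\\
Triangle-free and planar & $<2$ & $h\ge n^{1/2}\log^5n$\\
Planar & $<3$ & $h\ge n^{2/3}\log^5n$\\
Maximum degree $\Delta$ & $\le(\Delta+2)/2$ & $h\ge n^{\Delta/(\Delta+2)}\log^5n$\\\bottomrule
\end{tabular}
\caption{Sharp thresholds for constrained Ramsey and anti-Ramsey}
\label{tab:sharp}
\end{table}

Question~\ref{ques:main} is not settled in full. When the density obstruction dominates, Theorem~\ref{thm:all} leaves a polylogarithmic gap, and for fixed $H$ and $k$ the results of~\cite{bhhlm,kkm} are more precise. Sharpness in this range, which is the setting of the question in~\cite{bhhlm}, is not addressed here.

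For $k=1$, the extra hypotheses in Theorem~\ref{thm:all} can be weakened at a small cost. Suppose that $H$ has a subgraph $J$ with $e(J)\to\infty$ and $(e(J)-1)/(v(J)-2)=m_2(H)$. Then w.h.p.\ $J$ does not appear at $p=n^{-1/m_2(H)-3/e(J)}$, so the anti-Ramsey threshold is $p_Hn^{o(1)}$. When all densest subgraphs of $H$ have bounded size, the threshold can be polynomially smaller than $p_H$, as the examples in~\cite{ammmmm} show. Determining it for every such $H$ remains open.

Finally, it would be interesting to extend Theorem~\ref{thm:main} to spanning graphs under an asymptotically optimal global bound on the colour classes, as in the dense result of~\cite{egj}.

\end{document}
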